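\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short construction of second order relative spectra with a prescribed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
E. Shargorodsky (2013) proved that second order relative spectra of a bounded self-adjoint
operator may converge to a prescribed compact set that misses most of the essential spectrum.
We give a short proof of his theorem using a diagonal operator and the reproducing kernels of
a circular triangle. The proof does not need his assumption that the prescribed set meets the
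spectrum. In particular, the limit set can be disjoint from the real line, which answers one
of his questions.
\end{abstract}

\section{Introduction}

Throughout the paper, $\mathcal{H}$ is a separable infinite dimensional complex Hilbert space
and $\mathcal{B}(\mathcal{H})$ is the algebra of bounded operators on it. We write
$(\mathcal{L}_l) \in \mathfrak{P}(\mathcal{H})$ if
$\mathcal{L}_1 \subset \mathcal{L}_2 \subset \cdots$ are finite dimensional subspaces of
$\mathcal{H}$ and $\dist(y, \mathcal{L}_l) \to 0$ for every $y \in \mathcal{H}$, i.e. the
orthogonal projections onto $\mathcal{L}_l$ tend strongly to $I$.

Let $T = T^* \in \mathcal{B}(\mathcal{H})$ and let $P$ be the orthogonal projection onto a
finite dimensional subspace $\mathcal{L}$. Following E.B. Davies \cite{D}, one calls
$$
\Spec_2(T, \mathcal{L}) := \left\{\lambda \in \mathbb{C} : \
\det\left(P(T - \lambda I)^2|_{\mathcal{L}}\right) = 0\right\}
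$$
the second order spectrum of $T$ relative to $\mathcal{L}$. This set is invariant under
complex conjugation. It is useful in computations because each of its points $\lambda$
satisfies $\dist(\mathrm{Re}\,\lambda, \Spec(T)) \le |\mathrm{Im}\,\lambda|$ (\cite{LS, S1}).
L. Boulton \cite{B1, B2} showed that $\Spec_2(T, \mathcal{L}_l)$ with
$(\mathcal{L}_l) \in \mathfrak{P}(\mathcal{H})$ detect every point of the discrete spectrum in
the limit. E. Shargorodsky \cite{S2} showed that this fails for the essential spectrum, and our
aim is to give a simpler proof of his result.

We keep the notation of \cite{S2}. Thus $d_H$ is the Hausdorff distance, while $B(p, q)$ and
$B[p, q]$ are the open and the closed disk having $[p, q] \subset \mathbb{R}$ as a diameter.
If a compact set $\Sigma \subset \mathbb{R}$ has minimum $m$ and maximum $M$, and $(m_j, M_j)$
are the components of $[m, M] \setminus \Sigma$, then
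$$
\mathcal{Q}(\Sigma) := B[m, M] \setminus \bigcup_j B(m_j, M_j) .
$$

\begin{theorem}\label{Main}
Let $\Sigma \subset \mathbb{R}$ be a compact set with at least three points. There exists
$T = T^* \in \mathcal{B}(\mathcal{H})$ with $\Spec(T) = \Sigma$ and with the following
property. For every nonempty compact set $F \subseteq \mathcal{Q}(\Sigma)$ symmetric with
respect to the real line, there is $(\mathcal{L}_l) \in \mathfrak{P}(\mathcal{H})$ such that
$$
d_H\left(\Spec_2(T, \mathcal{L}_l), F\right) \to 0 \ \mbox{ as } \ l \to +\infty .
$$
\end{theorem}

This contains \cite[Theorem 1.1]{S2}, where $\Sigma$ is a finite union of disjoint
nondegenerate closed intervals, $F$ has to meet the interior of each of them, and $T$ may
depend on $F$.

In \cite{S2}, Toeplitz matrices obtained from a conformal mapping and Szeg\H{o}'s theorem are
embedded into one another by induction, $T$ is produced as a strong limit with control of the
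accumulated errors, and a further construction supplies the remaining points of $F$. Here $T$ is
a diagonal operator fixed at the outset. The main step (Lemma \ref{block}) concerns an
operator with only three eigenvalues. It rests on an exact identity and treats all points of
$F$ alike. The subspaces are made increasing at the very end by Baire's theorem.

Several ideas are borrowed. Realising a factorised pencil $(Z^* - \lambda I)(Z - \lambda I)$,
with $Z^*$ coming from an analytic symbol, as a compression of $(T - \lambda I)^2$ is the idea
of \cite[Proposition 2.1 and Lemma 2.2]{S2}. Triples of spectral points are used in
\cite{S1, S2} to produce one dimensional subspaces with a given second order spectrum. The
isometry in Lemma \ref{dil} is Naimark's dilation (see \cite[Chapter 4]{P}), used as in the
standard proof of Mirman's theorem \cite{M} on operators with the numerical range in a
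triangle. The completeness of the eigenvectors of an adjoint multiplier corresponding to a
small open set is familiar from \cite{CD, GS}. None of the results of these works is assumed
in the proof.

\section{Auxiliary results}

With a three-point set $S = \{a, b, c\} \subset \mathbb{R}$, $a < b < c$, we associate the
open circular triangle
$$
\Omega(S) := \{z \in B(a, c) : \ \mathrm{Im}\, z > 0\} \setminus
\left(B[a, b] \cup B[b, c]\right) .
$$

\begin{lemma}\label{geom}
{\rm (i)} The set $\Omega(S)$ is connected and its closure contains $S$.

{\rm (ii)} Let $\Sigma$ be as in Theorem \ref{Main}, let $D$ be a dense subset of $\Sigma$,
and let $t \in D$, $\mu \in \mathcal{Q}(\Sigma)$, $\mathrm{Im}\,\mu \ge 0$. Then every
neighbourhood of $\mu$ meets $\Omega(S)$ for some three-point set $S$ with
$t \in S \subseteq D$.
\end{lemma}
\begin{proof}
We straighten the semicircles, as in the projective model of the hyperbolic plane. The map
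$\Phi(z) := (\mathrm{Re}\, z, |z|^2)$ is a homeomorphism of the closed upper half-plane onto
the convex set $\{(x, y) \in \mathbb{R}^2 : y \ge x^2\}$. For real $p < q$,
$$
\left|z - \tfrac{p + q}{2}\right|^2 - \left(\tfrac{q - p}{2}\right)^2 =
|z|^2 - (p + q)\,\mathrm{Re}\, z + pq .
$$
So $z$ lies inside, on, or outside the circle $\partial B(p, q)$ according as $\Phi(z)$ lies
below, on, or above the line through $\Phi(p)$ and $\Phi(q)$. Hence $\Phi(\Omega(S))$ is the
open triangle with the vertices $\Phi(a)$, $\Phi(b)$, $\Phi(c)$, and (i) follows.

In (ii), let $x := \mathrm{Re}\,\mu \in [m, M]$. The point $\Phi(\mu)$ lies on or below the
chord $[\Phi(m), \Phi(M)]$. It lies on or above the point $\Phi(x)$ if $x \in \Sigma$, and on
or above the chord $[\Phi(m_j), \Phi(M_j)]$ if $x \in (m_j, M_j)$. Thus
$\Phi(\mu) \in \conv \Phi(\Sigma)$. Any open disk centred at $\Phi(\mu)$ therefore meets a
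polygon $\conv \Phi(D_0)$ with a finite $D_0 \subseteq D$, and we may assume that $D_0$
contains $t$ and at least two other points. The diagonals from the vertex $\Phi(t)$ cut this
polygon into triangles. The disk meets one of them, and hence its interior. Applying
$\Phi^{-1}$ gives (ii).
\end{proof}

Fix $S = \{a, b, c\}$ as above. Let $\mathcal{A}$ be the Bergman space of $\Omega(S)$, i.e.
the separable infinite dimensional Hilbert space of analytic functions on $\Omega(S)$ that are
square integrable with respect to area. For $w \in \Omega(S)$, let $k_w \ne 0$ be the
reproducing kernel: $(f, k_w) = f(w)$ for all $f \in \mathcal{A}$. Let
$Z \in \mathcal{B}(\mathcal{A})$ be the adjoint of multiplication by $z$. Since
$(f, Zk_w) = wf(w)$, we have
\begin{equation}\label{eig}
Z k_w = \overline{w}\, k_w , \quad w \in \Omega(S) .
\end{equation}
Finally, let $T_S := aI \oplus bI \oplus cI$ act on
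$\mathcal{A}^3 := \mathcal{A} \oplus \mathcal{A} \oplus \mathcal{A}$.

\begin{lemma}\label{dil}
There is an isometry $V : \mathcal{A} \to \mathcal{A}^3$ such that
\begin{equation}\label{fact}
V^*(T_S - \lambda I)^2 V = (Z^* - \lambda I)(Z - \lambda I) , \quad
\forall \lambda \in \mathbb{C} .
\end{equation}
\end{lemma}
\begin{proof}
Define a linear map $\Lambda$ on complex polynomials of degree at most $2$ by
$$
\Lambda(1) := I , \quad \Lambda(x) := \tfrac12 (Z + Z^*) , \quad \Lambda(x^2) := Z^*Z .
$$
The right-hand side of \eqref{fact} equals $\Lambda\left((x - \lambda)^2\right)$. In
particular, if $B(p, q)$ has centre $\gamma$ and radius $r$, then
$$
\Lambda\big((x - p)(x - q)\big) = (Z - \gamma I)^*(Z - \gamma I) - r^2 I .
$$
For the disk $B(a, c)$ we have $|z - \gamma| < r$ on $\Omega(S)$, so
$\|Z - \gamma I\| \le r$. For $B(a, b)$ and $B(b, c)$, the function $1/(z - \gamma)$ is
analytic and bounded by $1/r$ on $\Omega(S)$, so $Z - \gamma I$ is invertible and
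$\|(Z - \gamma I)^{-1}\| \le 1/r$. Hence the operators
$$
E_a := \frac{\Lambda\big((x - b)(x - c)\big)}{(a - b)(a - c)} , \quad
E_b := \frac{\Lambda\big((x - a)(x - c)\big)}{(b - a)(b - c)} ,
$$
$$
E_c := \frac{\Lambda\big((x - a)(x - b)\big)}{(c - a)(c - b)}
$$
are all nonnegative (only $E_b$ has a negative denominator). Put
$Vf := \big(E_a^{1/2} f, E_b^{1/2} f, E_c^{1/2} f\big)$. By the Lagrange interpolation formula,
$$
V^* h(T_S) V = h(a) E_a + h(b) E_b + h(c) E_c = \Lambda(h)
$$
for every polynomial $h$ of degree at most $2$. Take $h = 1$ and $h = (x - \lambda)^2$.
\end{proof}

For $X \subset \mathbb{C}$, we write $X^* := \{\overline{z} : z \in X\}$.

\begin{lemma}\label{block}
Suppose the spectrum of $T = T^* \in \mathcal{B}(\mathcal{H})$ is a set $S$ of three
eigenvalues of infinite multiplicity. Let $e$ be a unit eigenvector of $T$, let $G$ be a
nonempty open subset of $\Omega(S)$, and let $\varepsilon > 0$. Then there exist a finite
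dimensional subspace $\mathcal{M} \subset \mathcal{H}$ and a nonempty finite set
$X \subset G$ such that
$$
\dist(e, \mathcal{M}) < \varepsilon \quad \mbox{and} \quad
\Spec_2(T, \mathcal{M}) = X \cup X^* .
$$
\end{lemma}
\begin{proof}
We work with $T_S$ first. For a nonempty finite $X \subset G$, let
$\mathcal{A}_X := \Span\{k_w : w \in X\}$. By \eqref{eig}, $Z$ restricts to an operator $Z_X$
on $\mathcal{A}_X$ with the spectrum $X^*$. If $f, g \in \mathcal{A}_X$, then \eqref{fact} gives
\begin{align*}
\left((T_S - \lambda I)^2 Vf, Vg\right) &=
\left((Z - \lambda I) f, (Z - \overline{\lambda} I) g\right) \\
&= \big((Z_X^* - \lambda I)(Z_X - \lambda I) f, g\big) .
\end{align*}
As $V$ is an isometry, it follows that
\begin{equation}\label{exact}
\Spec_2(T_S, V\mathcal{A}_X) = \Spec(Z_X^*) \cup \Spec(Z_X) = X \cup X^* .
\end{equation}

Let $t \in S$ be the eigenvalue corresponding to $e$. By \eqref{eig} and \eqref{fact} with
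$\lambda = t$, the unit vectors $u_\zeta := Vk_\zeta/\|k_\zeta\|$, $\zeta \in \Omega(S)$,
satisfy $\|(T_S - tI) u_\zeta\| = |\zeta - t|$. Hence
$$
\dist\big(u_\zeta, \ker(T_S - tI)\big) \le \frac{|\zeta - t|}{\min\{b - a, c - b\}} .
$$
By Lemma \ref{geom}(i), we can take $\zeta$ so close to $t$ that
$\|e' - u_\zeta\| < \varepsilon$ for some unit vector $e' \in \ker(T_S - tI)$.

The kernels $k_w$, $w \in G$, span a dense subspace of $\mathcal{A}$. Indeed, a function
orthogonal to all of them vanishes on $G$, and hence on the connected set $\Omega(S)$.
Approximating $k_\zeta/\|k_\zeta\|$ by their linear combinations, we find a nonempty finite
$X \subset G$ with $\dist(e', V\mathcal{A}_X) < \varepsilon$.

All eigenspaces of $T_S$ and $T$ are separable and infinite dimensional, so there is a unitary
operator $U : \mathcal{A}^3 \to \mathcal{H}$ with $UT_S = TU$ and $Ue' = e$. In view of
\eqref{exact}, we can take $\mathcal{M} := UV\mathcal{A}_X$.
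\end{proof}

The last lemma allows us to ignore the requirement that the subspaces increase.

\begin{lemma}\label{nest}
Let $T = T^* \in \mathcal{B}(\mathcal{H})$ and let $F \subset \mathbb{C}$ be a nonempty
compact set. Suppose finite dimensional subspaces $\mathcal{K}_q \subset \mathcal{H}$ satisfy
$$
d_H\left(\Spec_2(T, \mathcal{K}_q), F\right) \to 0 \quad \mbox{and} \quad
\dist(y, \mathcal{K}_q) \to 0 , \quad \forall y \in \mathcal{H} ,
$$
as $q \to +\infty$. Then $d_H\left(\Spec_2(T, \mathcal{L}_l), F\right) \to 0$ for some
$(\mathcal{L}_l) \in \mathfrak{P}(\mathcal{H})$.
\end{lemma}
\begin{proof}
Fix an orthonormal basis $(e_n)$ of $\mathcal{H}$. The space $\mathcal{H}^{\mathbb{N}}$ with
the product topology is completely metrisable. Let $\mathcal{O}_l$ be the set of all
$(x_i) \in \mathcal{H}^{\mathbb{N}}$ such that, for some $N \ge l$, the vectors
$x_1, \dots, x_N$ are linearly independent and their span $\mathcal{L}$ satisfies
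\begin{equation}\label{good}
d_H\left(\Spec_2(T, \mathcal{L}), F\right) < 1/l , \qquad
\dist(e_n, \mathcal{L}) < 1/l , \quad n = 1, \dots, l .
\end{equation}

The set $\mathcal{O}_l$ is open. Indeed, linear independence and the bounds on
$\dist(e_n, \mathcal{L})$ survive small changes of $x_1, \dots, x_N$. Further,
$\Spec_2(T, \mathcal{L})$ is the zero set of the polynomial
$\det\left(((T - \lambda I)^2 x_i, x_j)\right)_{i, j = 1}^N$, whose coefficient of
$\lambda^{2N}$ is the nonzero Gram determinant. So it depends continuously on
$x_1, \dots, x_N$ in the metric $d_H$.

The set $\mathcal{O}_l$ is also dense. Given nonempty open sets
$W_1, \dots, W_p \subseteq \mathcal{H}$ with $p \ge l$, pick linearly independent
$y_i \in W_i$ and let $x_i$ be their orthogonal projections onto $\mathcal{K}_q$. For large
$q$, the vectors $x_1, \dots, x_p$ are linearly independent, $x_i \in W_i$, and
$\mathcal{L} = \mathcal{K}_q$ satisfies \eqref{good}. Extending $x_1, \dots, x_p$ to a basis of
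$\mathcal{K}_q$, and then by zeros, we get an element of $\mathcal{O}_l$ that lies in
$W_1 \times \cdots \times W_p \times \mathcal{H} \times \mathcal{H} \times \cdots$.

By Baire's theorem, some sequence $(x_i)$ belongs to every $\mathcal{O}_l$. Let $N_l \ge l$ be
the corresponding values of $N$. Any subsequence of the spaces $\Span\{x_1, \dots, x_{N_l}\}$
along which $N_l$ strictly increases has the required properties.
\end{proof}

\section{Proof of Theorem \ref{Main}}

\begin{proof}
Let $D$ be an at most countable dense subset of $\Sigma$ and let $(t_n)$ be a sequence in $D$
in which every point of $D$ occurs infinitely often. Take an orthonormal basis $(e_n)$ of
$\mathcal{H}$ and set
$$
T e_n := t_n e_n , \quad n \in \mathbb{N} .
$$
Then $T = T^* \in \mathcal{B}(\mathcal{H})$ and $\Spec(T) = \Sigma$.

Given $F$, let $(\mu_n)$ be a dense sequence in $\{z \in F : \mathrm{Im}\, z \ge 0\}$, with
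repetitions allowed. Fix $l \in \mathbb{N}$. For each $n = 1, \dots, l$, Lemma \ref{geom}(ii)
provides a three-point set $S_n$ such that $t_n \in S_n \subseteq D$ and
$$
G_n := \{z \in \Omega(S_n) : \ |z - \mu_n| < 1/l\} \ne \emptyset .
$$
For every $s \in D$, split $\{e_j : j > l, \ t_j = s\}$ into $l$ infinite parts. Let
$\mathcal{H}_n$ be the closed span of $e_n$ and of the $n$-th parts corresponding to the three
points $s \in S_n$. The spaces $\mathcal{H}_1, \dots, \mathcal{H}_l$ are mutually orthogonal
and reduce $T$, and Lemma \ref{block} applies to each $T|_{\mathcal{H}_n}$. It gives finite
dimensional subspaces $\mathcal{M}_n \subset \mathcal{H}_n$ and nonempty finite sets
$X_n \subset G_n$ with
$$
\dist(e_n, \mathcal{M}_n) < 1/l , \qquad \Spec_2(T, \mathcal{M}_n) = X_n \cup X_n^* .
$$

Put $\mathcal{K}_l := \mathcal{M}_1 \oplus \cdots \oplus \mathcal{M}_l$. The compression of
$(T - \lambda I)^2$ to $\mathcal{K}_l$ is block diagonal, so
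$\Spec_2(T, \mathcal{K}_l) = \bigcup_{n = 1}^l (X_n \cup X_n^*)$ and
$$
d_H\left(\Spec_2(T, \mathcal{K}_l), \
\{\mu_1, \overline{\mu_1}, \dots, \mu_l, \overline{\mu_l}\}\right) < 1/l .
$$
Since $F$ is compact and the points $\mu_n$, $\overline{\mu_n}$ form a dense subset of it,
$d_H\left(\Spec_2(T, \mathcal{K}_l), F\right) \to 0$ as $l \to +\infty$. Moreover,
$\dist(e_n, \mathcal{K}_l) \to 0$ for every $n$, and hence $\dist(y, \mathcal{K}_l) \to 0$ for
every $y \in \mathcal{H}$. Lemma \ref{nest} completes the proof.
\end{proof}

\begin{remark}
{\rm Two points in $\Sigma$ would not be enough. If $\Spec(T) = \{-1, 1\}$, then $T^2 = I$, so
$\Spec_2(T, \mathcal{L}_l)$ consists of the roots of $\lambda^2 - 2\beta\lambda + 1$, where
$\beta$ runs over the eigenvalues of the compression of $T$ to $\mathcal{L}_l$. The extreme
eigenvalues tend to $\pm 1$. Hence every limit set contains $\pm 1$, and
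$F = \{i, -i\} \subset \mathcal{Q}(\{-1, 1\})$ cannot occur.}
\end{remark}

\section{Concluding remarks}

It is known that $\Spec_2(T, \mathcal{L}) \subseteq \mathcal{Q}(\Spec(T))$ for every
$\mathcal{L}$ (\cite{LS, S1}, see also \cite[Section 2.3]{BS}). The conditions on the compact
set $F$ in Theorem \ref{Main} are therefore necessary, and the theorem describes all Hausdorff
limits of second order relative spectra of our operator $T$.

Two questions are posed in \cite[Section 4]{S2}. The second asks whether the limit set can
avoid the spectrum altogether. Theorem \ref{Main} shows that it can: take $\Sigma = [-1, 1]$
and $F = \{i, -i\}$. We are not aware of an earlier answer. The first question asks whether
such examples persist when the growth of $\dim \mathcal{L}_l$ is restricted. Our argument gives
no bound on these dimensions and leaves that question open.

\end{document}
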